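# Projective normality of wonderful varieties of simply laced groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a semisimple complex algebraic group whose simple factors are of types $\mathsf A$, $\mathsf D$, $\mathsf E$. We prove that, on every wonderful $G$-variety, the multiplication of sections of any two globally generated line bundles is surjective. This answers a question of Bravi, Gandini, and Maffei for all simply laced groups; the statement is known to fail in type $\mathsf B$. As an application, we determine which closures of spherical orbits in simple projective $G$-spaces are projectively normal.

## 1. Introduction

Let $G$ be a simply connected semisimple complex algebraic group. A smooth projective $G$-variety $X$ is said to be *wonderful* if it has an open orbit whose complement is a union of smooth prime divisors meeting transversally with nonempty intersection, and the orbit closures in $X$ are exactly the partial intersections of these divisors. Flag varieties and complete symmetric varieties are the basic examples. Luna [Lu] reduced the classification of spherical subgroups of $G$ to that of wonderful varieties; see [Avd] for an account of this theory.

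The $G$-module structure of the spaces of sections of line bundles on $X$ is read off from the spherical roots and the extended weight semigroup studied in [Avd]. Much less is known about products of sections. The first question here, stated for all wonderful varieties in [BGM], is the following.

**(P)** Is the map $H^0(X,\mathcal L)\otimes H^0(X,\mathcal L')\to H^0(X,\mathcal L\otimes\mathcal L')$ surjective for all globally generated line bundles $\mathcal L,\mathcal L'$?

For flag varieties the answer is positive by the Borel–Weil theorem. It is also positive for wonderful compactifications of adjoint groups (Kannan [Ka]), for complete symmetric varieties (Chirivì and Maffei [CM]), and in rank one (Tchoudjem [Tch]). Bravi, Gandini, and Maffei [BGM] settled the model varieties of simply connected type, the comodel varieties, and the varieties attached to spherical nilpotent orbits, using a computer in the exceptional types. Further families were treated in [BCG], [BG1], [BG2]. On the other hand, by [BGM, §9] the answer is negative for the model wonderful variety of $\mathrm{SO}_{2r+1}$ with $r\ge4$. For arbitrary $X$, Pezzini [Pe] proved that ample line bundles are very ample.

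The main result of this paper is as follows.

**Theorem 1.1.** *Suppose that $G$ is simply laced. Then (P) has a positive answer for every wonderful $G$-variety $X$. In particular, the image of $X$ under the map given by any complete base-point-free linear system is projectively normal.*

Consider globally generated classes $M\ne M'$ such that $M-M'$ is a sum of boundary divisors. The class $M-M'$ is called a *covering difference* if no globally generated class lies strictly between $M'$ and $M$ in this order. It was suggested in [BGM] that the following property, called (2-ht) there, might always hold.

**Theorem 1.2.** *Suppose that $G$ is simply laced. When a covering difference is expressed in the basis of colors, its positive coefficients add up to at most $2$.*

The two theorems give a criterion for projective normality of spherical orbit closures (Corollary 3.4).

Our starting point is a reduction to minimal cases, which is a variant of the reduction to low triples in [CM] and [BGM]. We analyze these cases by regarding spherical roots as edges of a graph on the set of colors. The required products are then shown to be nonzero by one argument, which combines the local structure theorem with the results of Kumar and Mathieu on the PRV conjecture. We use neither the classification of wonderful varieties of rank greater than one nor computer calculations.

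In §2 we collect preliminaries and state the key combinatorial result, Proposition 2.3. In §3 we deduce the theorems from it. The proposition is proved in §§4–5.

**Some notation and conventions.** From now on $G$ is simply laced. We fix a Borel subgroup $B=TU$ and the invariant inner product on weights for which roots have squared length $2$. The set of nonnegative integers is $\mathbb Z^+$. The product of two subspaces of an algebra is the span of the products of their elements.

## 2. Line bundles and spherical roots

### 2.1. Sections of line bundles

References for this subsection are [Br89], [Br07], and [BGM, §1].

Let $X$ be a wonderful $G$-variety with set of colors $\mathcal D$ and set of spherical roots $\Sigma$. Then $\operatorname{Pic}X=\mathbb Z\mathcal D$, and the globally generated classes form $\mathbb Z^+\mathcal D$. We identify each $\sigma\in\Sigma$ with the class of the corresponding boundary divisor.

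For $M=\sum M_CC\in\mathbb Z\mathcal D$, let $M^+$ and $M^-$ be its positive and negative parts, and put $\operatorname{ht}M=\sum M_C$. We use two partial orders:
$$M\preceq M'\iff M'-M\in\mathbb Z^+\mathcal D,\qquad M\le M'\iff M'-M\in\mathbb Z^+\Sigma .$$
The letters $\gamma,\delta,\epsilon,\chi$ always denote elements of $\mathbb Z^+\Sigma$.

Put $\Gamma(M)=H^0(X,\mathcal O(M))$. The Cox ring $R=\bigoplus_M\Gamma(M)$ is a finitely generated domain. The algebra $R^U$ is the polynomial ring in the canonical sections $s_\sigma$ of the boundary divisors, which are $G$-invariant, and the canonical sections $f_C$ of the colors. Let $\lambda_M$ be the weight of the monomial $f^M$, so that $\lambda_\sigma=\sigma$. For $M\succeq0$, let $V_M$ be the simple module generated by $f^M$. It has no base points on $X$. There is a multiplicity-free decomposition
$$\Gamma(M)=\bigoplus_{\gamma\preceq M}s^\gamma V_{M-\gamma}.\tag{2.1}$$
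We put $(M,M')=(\lambda_M,\lambda_{M'})$ and $|M|^2=(M,M)$.

### 2.2. Edges and loops

The list of spherical roots, the axioms of spherical systems, and the formula for the weights of colors (see [Avd, §§2.1, 2.3, 3.4]) give the following table. Here $a\ne b$ and $c$ are colors.

| $\sigma$ | $(\sigma,\sigma)$ | $\sigma^+$ | $(M,\sigma)$ |
|---|---|---|---|
| $\alpha_1+\dots+\alpha_r$ (type $\mathsf A_r$, $r\ge1$) | $2$ | $a+b$ | $M_a+M_b$ |
| $\alpha+\alpha'$ (type $\mathsf A_1\times\mathsf A_1$), or $2\alpha_1+\dots+2\alpha_{r-2}+\alpha_{r-1}+\alpha_r$ (type $\mathsf D_r$, $r\ge3$) | $4$ | $2c$ | $2M_c$ |
| half of a root in the previous row | $1$ | $c$ | $M_c$ |
| $2\alpha$ | $8$ | $2c$ | $4M_c$ |

Roots in the first row are called *edges*, and the others are called *loops*. The colors occurring in $\sigma^+$ are the *ends* of $\sigma$. We say that $\sigma$ *feeds* $C$ if $\sigma_C<0$.

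Spherical roots are linearly independent and pairwise non-acute. Hence every $J\subset\Sigma$ is a basis of a finite root system, whose Weyl group $W_J$ acts on $\mathbb Z\mathcal D$. The end of a loop is not an end of any other root. An edge adjacent to a loop in the Dynkin diagram is joined to it by a double bond and has coefficient $-1$ at its end.

An element $M$ is *$J$-dominant* if $(M,\sigma)\ge0$ for all $\sigma\in J$. It is *minuscule for $J$* if, in addition, every $J$-dominant element of $M+\mathbb ZJ$ lies in $M+\mathbb Z^+J$. We shall mostly use one example: if $J$ consists of edges and has components of type $\mathsf A$, then a color lying on at most one edge of each component is minuscule.

### 2.3. Critical elements

Given $\gamma$, we put $N=\gamma^+$ and $F=\gamma^-$. Let $J\subset\Sigma$ be the support of $\gamma$, and set
$$Z=\{C\in\mathcal D\mid F_C=0\},\qquad J_0=\{\sigma\in J\mid (F,\sigma)=0\}.$$
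Thus $J_0$ consists of the roots in $J$ all of whose ends lie in $Z$. The colors occurring in $N$, counted with multiplicities, are called *units*.

**Definition 2.1.** The element $\gamma$ is *critical* if $\operatorname{ht}N\ge2$ and every nonzero $\delta\le\gamma$ with $\delta\preceq N$ satisfies $\delta^+=N$.

**Definition 2.2.** Suppose that $N=D+E$ with $D,E\in\mathcal D$. A *splitting* of $\gamma$ is a pair $(\epsilon,\epsilon')$ such that $\gamma-\epsilon-\epsilon'\in\mathbb Z^+J_0$ and both $D-\epsilon$ and $E-\epsilon'$ have nonnegative coefficients on $Z$.

**Proposition 2.3.** *Let $\gamma$ be critical. Then:*

(a) *$N=D+E$ for two colors $D,E$, possibly equal.*

(b) *A splitting exists. For every splitting $(\epsilon,\epsilon')$ one has $|D-\epsilon|=|D|$ and $|E-\epsilon'|=|E|$, and every nonzero $\chi$ with $\chi\le\epsilon$ or $\chi\le\epsilon'$ has a positive coefficient on $Z$.*

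(c) *If $(F,\gamma)=0$, then $D-\gamma\in W_JD$.*

Assertion (c) is symmetric in $D$ and $E$, since $D-\gamma=F-E$ and $W_J$ then fixes $F$.

## 3. Surjectivity of the multiplication

### 3.1. Extremal components of tensor products

The next lemma is a form of Kumar's refinement [Ku89] of the PRV conjecture. We include a derivation. Let $W$ be the Weyl group of $G$, and let $v_x$ denote an extremal vector of weight $x$.

**Lemma 3.1.** *Let $\lambda,\mu,\nu$ be dominant weights. Let $(x_i,y_i)\in W\lambda\times W\mu$ be a nonempty family of pairs with $x_i+y_i=\nu$, no two of which are $W$-conjugate. Then $V(\lambda)\otimes V(\mu)$ contains a highest-weight vector of weight $\nu$ whose coefficient at $v_{x_i}\otimes v_{y_i}$ is nonzero for exactly one $i$.*

*Proof.* Write $V(\lambda)\otimes V(\mu)=H^0(Y,\mathcal L)$, where $Y$ is a product of two flag varieties and $\mathcal L$ is ample. The coefficients in question are the values of a section at $T$-fixed points $p_i$ lying in distinct $G$-orbits. Put $Y_i=\overline{Gp_i}$. We use two known facts.

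- Intersections of unions of $G$-orbit closures in $Y$ are reduced, and sections of $\mathcal L^k$ over such unions extend to $Y$. This follows from Frobenius splitting; see [MR] and [BK, §§1.2, 1.6, 2.3].
- For $k\ge1$, the module $V(k\nu)$ occurs exactly once in $H^0(Y_i,\mathcal L^k)$. This is Kostant's strengthening of the PRV conjecture [Ku88], [Ma].

Choose $Y_i$ maximal under inclusion, and let $\xi\in H^0(Y_i,\mathcal L)$ be a highest-weight vector of weight $\nu$. Some section in the module generated by $\xi$ is nonzero at $p_i$. Comparing weights gives $\xi(p_i)\ne0$.

Let $Y'$ be the flag variety with an ample bundle whose space of sections is $V(\nu)^*$. The ring of invariant sections on $Y_i\times Y'$ is generated by the element corresponding to $\xi$. So its nonvanishing locus is affine and has a unique closed orbit. This locus contains a $T$-fixed point over $p_i$. The orbit of that point is closed, since its stabilizer contains a maximal torus. Therefore $\xi$ vanishes on $Y_i\setminus Gp_i$.

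Extend $\xi$ by zero to $\bigcup Y_j$ and lift it to a highest-weight vector on $Y$. ∎

### 3.2. The critical case

Consider the following assertion.

$(S_\gamma)$ If $M=D_1+\dots+D_n$ is a sum of colors and $\gamma\preceq M$, then $s^\gamma V_{M-\gamma}\subset\Gamma(D_1)\cdots\Gamma(D_n)$.

Multiplying by $f^{M-N}$, we see that it suffices to check $(S_\gamma)$ for $M=N$.

Let $\gamma$ be critical, so that $\gamma=D+E-F$. Let $P$ be the stabilizer of the line $\mathbb Cf^F$, with Levi subgroup $L\supset T$ and unipotent radical $P_u$. By the local structure theorem ([BLV], [Kn94, §2]), one has $\operatorname{Spec}R[1/f^F]\simeq P_u\times S$, where $S$ is a closed $L$-stable subvariety defined by homogeneous equations. Restriction to $S$ gives an $L$-equivariant retraction of graded algebras
$$\operatorname{res}\colon R[1/f^F]\to\mathcal A:=R[1/f^F]^{P_u}.$$
For $x\in\mathbb Z\mathcal D$ nonnegative on $Z$, let $A_x\subset\mathcal A$ be the simple $L$-module generated by $f^x$. Since $\mathcal A^{U\cap L}=R^U[1/f^F]$, the component of $\mathcal A$ of degree $M$ is the multiplicity-free sum
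$$\mathcal A(M)=\bigoplus s^\epsilon A_{M-\epsilon},$$
taken over all $\epsilon$ with $M-\epsilon$ nonnegative on $Z$. For $M\succeq0$ one has $A_M=V_M^{P_u}$.

**Proposition 3.2.** *If $(F,\gamma)=0$, then $s^\gamma f^F\in V_DV_E$.*

*Proof.* As $V_N$ has no base points, $\Gamma(kN)=V_N\Gamma((k-1)N)$ for large $k$. Since $V_N\subset V_DV_E$, it follows that $s^\delta f^{kF}\in V_DV_M$ for some $\delta\le k\gamma$ with $M=kF-D+\delta\succeq0$.

We have $(F,\delta)=0$. Hence every vector of weight $k\lambda_F$ in $V_D\otimes V_M$ lies in $A_D\otimes A_M$, and so $s^\delta f^{kF}\in A_DA_M$. Thus $A_M$ is dual to $A_D$ up to the character $k\lambda_F$. This means that $\lambda_D-\delta$ is the lowest weight of $A_D$.

Each $\sigma\in J$ is proportional either to a root, or to a sum $\beta+\beta'$ of orthogonal roots with $(\lambda_C,\beta)=(\lambda_C,\beta')$ for all colors $C$. These roots are orthogonal to $\lambda_F$. So $W_J$ acts on the weights of elements of $\mathbb Z\mathcal D$ through the Weyl group of $L$. By Proposition 2.3(c), $\lambda_D-\gamma=\lambda_F-\lambda_E$ is an extremal weight of $A_D$. Being antidominant for $L$, it is the lowest one.

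Therefore $\delta=\gamma$ and $A_M=f^{(k-1)F}A_E$. It remains to divide by $f^{(k-1)F}$. ∎

**Proposition 3.3.** *If $(F,\gamma)>0$ and $(S_\delta)$ holds for all $\delta<\gamma$, then $s^\gamma f^F\in V_DV_E$.*

*Proof.* Call a pair $(\epsilon,\epsilon')$ *effective* if $x=D-\epsilon$ and $y=E-\epsilon'$ are nonnegative on $Z$ and $s^\gamma f^F\in s^\epsilon A_x\cdot s^{\epsilon'}A_y$. In this case $\epsilon+\epsilon'\le\gamma$, and $A_y$ is dual to $A_x$ up to the character $\lambda_F$. Then $\gamma-\epsilon-\epsilon'$ is a sum of roots of $L$. So every effective pair is a splitting.

*Step 1: an effective pair exists.* Take any splitting and put $\delta=\gamma-\epsilon-\epsilon'$. Then $\delta<\gamma$, because $(F,\delta)=0$. For large $k$, assertion $(S_\delta)$ gives
$$s^\delta f^{(2k+1)F}\in\Gamma(D-\epsilon+kF)\,\Gamma(E-\epsilon'+kF).$$
Applying $\operatorname{res}$, we get $s^\gamma f^F\in\mathcal A(D)\mathcal A(E)$. The claim follows since $\mathcal A(N)$ is multiplicity free.

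*Step 2: for an effective pair, $s^\epsilon A_x\subset\operatorname{res}V_D$ and $s^{\epsilon'}A_y\subset\operatorname{res}V_E$.* We have $\epsilon\ne\gamma$, since $D-\gamma=F-E$ is negative at $E\in Z$. By $(S_\epsilon)$, one has $s^\epsilon f^{x+kF}\in\Gamma(D)\Gamma(kF)$ for large $k$. Hence
$$s^\epsilon A_x\subset(\operatorname{res}\Gamma(D))\cdot\mathcal A(0).$$
Only summands $s^\delta V_{D-\delta}$ and $s^\chi A_{-\chi}$ with $\delta,\chi\le\epsilon$ can contribute. Criticality forces $\delta=0$, and Proposition 2.3(b) forces $\chi=0$. The same argument applies to $E$.

*Step 3.* Decompose the $L$-module $V_D$ into the kernel of $\operatorname{res}$ and simple summands $V_D(\epsilon)$ mapping isomorphically onto $s^\epsilon A_{D-\epsilon}$. Do the same for $V_E$.

For an effective pair, Proposition 2.3(b) shows that $\lambda_x$ and $\lambda_y$ are extremal weights of $V_D$ and $V_E$. So is the lowest weight $\lambda_F-\lambda_x$ of $A_y$. The $L$-semi-invariants of weight $\lambda_F$ in $V_D(\epsilon)\otimes V_E(\epsilon')$ form a line. On this line, both the coefficient at $v_{\lambda_x}\otimes v_{\lambda_F-\lambda_x}$ and the product followed by $\operatorname{res}$ are nonzero.

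Distinct effective pairs give non-conjugate pairs $(\lambda_x,\lambda_F-\lambda_x)$. Indeed, a conjugating element fixes $\lambda_F$ and so lies in the Weyl group of $L$, whereas $\lambda_x$ is $L$-dominant. Let $\xi\in V_D\otimes V_E$ be the vector provided by Lemma 3.1 for these pairs.

The image of $\xi$ in $R$ is a multiple of $s^\gamma f^F$. Compute its restriction using the above decompositions. Only effective pairs can contribute, and exactly one of them gives a nonzero contribution. So the image of $\xi$ is nonzero. ∎

### 3.3. Proofs of the main results

*Proof of Theorem 1.1.* By (2.1), it suffices to prove $(S_\gamma)$ for all $\gamma$. We use induction with respect to $\le$. The case $\operatorname{ht}N\le1$ is trivial, and the critical case is covered by Propositions 3.2 and 3.3.

Otherwise there are a unit $D$ and a nonzero $\delta\le\gamma$ with $\delta\preceq N-D$. By $(S_{\gamma-\delta})$,
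$$s^\gamma V_F\subset\Gamma(D)\cdot s^\delta\Gamma(N-D-\delta).$$
Hence $s^\gamma V_F\subset\Gamma(D)\cdot s^\epsilon V_{N-D-\epsilon}$ for some $\epsilon\le\gamma$ with $\epsilon\preceq N-D$. Then $\epsilon\ne\gamma$, and $(S_\epsilon)$ completes the induction.

The last assertion of the theorem holds because the section ring of a globally generated line bundle on $X$ is normal. ∎

*Proof of Theorem 1.2.* If $\gamma$ is a covering difference, the only nonzero $\delta\le\gamma$ with $\delta\preceq\gamma^+$ is $\gamma$ itself. So either $\operatorname{ht}\gamma^+=1$, or $\gamma$ is critical and Proposition 2.3(a) applies. ∎

Let $V$ be a simple $G$-module and let $G/H\subset\mathbb P(V)$ be a spherical orbit. Then $H$ is spherically closed, so $G/H$ has a wonderful completion $X$ (see [Kn96] and [Avd, §3.3]). Let $M\in\mathbb Z^+\mathcal D$ be the divisor on $G/H$ of a highest-weight vector of $V^*$, so that $V^*=V_M$. The equivalence of (1) and (2) below was shown in [BGM, Proposition 6.5] to follow from (P).

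**Corollary 3.4.** *The following conditions are equivalent:*

(1) *the closure of $G/H$ in $\mathbb P(V)$ is projectively normal;*

(2) *no nonzero $\gamma$ satisfies $\gamma\preceq M$;*

(3) *no nonzero $\gamma$ with $\operatorname{ht}\gamma^+\le2$ satisfies $\gamma\preceq M$.*

*Proof.* The variety $X$ maps birationally onto the closure, so $\bigoplus_k\Gamma(kM)$ is the normalization of its homogeneous coordinate ring. By Theorem 1.1, the two rings coincide if and only if $\Gamma(M)=V_M$, which is (2). A minimal nonzero $\gamma\preceq M$ is a covering difference, so Theorem 1.2 gives the equivalence with (3). ∎

## 4. The graph of a critical element

We prove Proposition 2.3 by induction on $\gamma$. Fix a critical element $\gamma=\sum_{\sigma\in J}n_\sigma\sigma$, where all $n_\sigma\ge1$. For $K\subset J$, put $\gamma|_K=\sum_{\sigma\in K}n_\sigma\sigma$.

In §§4–5, a *root* is an element of $J$. A color that is not an end of a root is orthogonal to $J$ and has nonpositive coefficient in every root, so we ignore such colors.

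Let $\mathbf D$ be the Dynkin diagram of $J$. It is a forest whose nodes have degree at most $3$. Each component has at most one *singularity*, that is, a node of degree $3$ or a double bond.

Criticality will be used as follows. If $0\ne\delta\le\gamma$ and $\delta\preceq D+E$ for two units $D,E$, then $N=D+E$. No nonzero $\delta\le\gamma$ satisfies $\delta\preceq D$ for a single unit $D$. In particular:

$(*)$ a member of a splitting that lies in $\mathbb Z^+J_0$ is zero.

### 4.1. The minuscule case

**Lemma 4.1.** *Suppose that $N=D+E$ and that neither $D-\delta$ nor $E-\delta$ is $J$-dominant for any nonzero $\delta\le\gamma$. Then Proposition 2.3 holds. This applies when $D$ and $E$ are minuscule for $J$.*

*Proof.* Consider the simple module with highest weight $D$ for the root system with basis $J$. Choose a maximal $\delta\le\gamma$ such that $D-\delta$ is one of its weights. Then $(D-\delta,\sigma)\le0$ for all $\sigma$ in the support of $\gamma-\delta$. Hence $E-(\gamma-\delta)=F-(D-\delta)$ is $J$-dominant, and so $\delta=\gamma$.

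The dominant conjugate of $D-\gamma$ lies between $D-\gamma$ and $D$, so it equals $D$. Similarly, $E-\gamma\in W_JE$. Comparing lengths gives $(\gamma,\gamma)=2(D,\gamma)=2(E,\gamma)$, whence $(F,\gamma)=0$. By $(*)$, the only splitting is $(0,0)$. ∎

This covers the case where $J$ is a single edge, which we exclude from now on.

### 4.2. Clusters and links

The edges in $J$ form a graph whose vertices are their ends. There are no multiple edges, since distinct roots are non-acute. The components of this graph are called *clusters*. A vertex of degree $1$ is a *leaf*, and its edge is *pendant*. The other vertices are *inner*, and those of degree at least $3$ are *branch vertices*.

If $\sigma=ab$ and $\tau=bc$ are edges, then $0\ge(\sigma,\tau)=1+\sigma_c$, so $\sigma$ feeds $c$. Call two disjoint edges *close* if a third edge joins them. Close edges are thus adjacent in $\mathbf D$.

Since $(\sigma,\tau)\ge-1$ for any edges $\sigma,\tau$, two disjoint edges are joined by at most one edge. A cycle of length at least $5$ in the graph would give a cycle in $\mathbf D$. Hence *every cluster is a tree or a triangle*.

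For an edge $\tau$, let $\tau^\circ$ have coefficient $1$ at the ends of $\tau$, coefficient $-1$ at the other vertices adjacent to these ends, and $0$ elsewhere. For a loop, put $\tau^\circ=\tau^+$. Then $\tau\preceq\tau^\circ$. We say that $\tau$ is *attached at* $C$ if $\tau_C<\tau^\circ_C$. Two roots are *linked* if they are adjacent in $\mathbf D$ and are not close edges.

For distinct edges, $(\tau^\circ,\sigma)$ equals $-1$ if they are close and $0$ otherwise. This has three consequences.

- A root attached at $C$ is linked to all roots with end $C$.
- Each of two linked roots is attached at an end of the other.
- An edge $\tau$ is attached at no more than one end $C$ of any given root, and there $\tau_C=\tau_C^\circ-1$.

**Lemma 4.2.** (a) *A branch vertex either lies on at most one non-pendant edge, or has degree $3$ and lies on exactly two. In the latter case we call it a junction.*

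(b) *A cluster has at most one junction. If it has one, any two of its edges are joined by a sequence of close pairs.*

(c) *Any two branch vertices of a cluster are at even distance.*

(d) *At most one root is attached at an inner vertex $w$, and it is an edge of another cluster. If there is such a root and the cluster of $w$ is a tree, then no other inner vertex of this tree carries an attachment, the tree has no junction, and either $w$ has degree $2$ or the tree is a star.*

*Proof.* Along any path in the graph, the odd-numbered and the even-numbered edges form two disjoint paths in $\mathbf D$. In particular, every edge of a tree is joined by close pairs to some edge at any given inner vertex.

(a) Three non-pendant edges at a vertex give a hexagon in $\mathbf D$. Two non-pendant and two pendant edges give a square.

(b) Take a path extending at least two steps to both sides of a junction. The pendant edge at the junction joins its two parity classes in $\mathbf D$. This gives the second assertion, and a second junction would close a cycle.

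(c) Consecutive branch vertices at distance $1$ give a square in $\mathbf D$. At a larger odd distance they give a subdiagram of type $\widetilde{\mathsf D}$.

(d) Two roots attached at $w$ give a square, and a loop attached at $w$ gives two double bonds. Each of the other excluded configurations gives a cycle in $\mathbf D$, by the first paragraph of the proof in the case of a tree and directly in the case of a triangle. ∎

### 4.3. Paths and chains

For a path with vertices $1,\dots,r$, we write $C_k$ for the vertex $k$ regarded as a color, $\sigma_k$ for the edge $\{k,k+1\}$, and $n_k=n_{\sigma_k}$. We put $n_k=0$ outside the range $1\le k<r$. The coefficient of $\sum n_i\sigma_i^\circ$ at $k$ is
$$n_{k-1}+n_k-n_{k-2}-n_{k+1}.\tag{4.1}$$
All identities for sums of coefficients in §5 are obtained by adding these expressions and the contributions of the remaining roots. For $r\ge3$ we have
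$$\sigma_1+\dots+\sigma_{r-1}\preceq C_2+C_{r-1}.\tag{4.2}$$
Therefore *if two units lie at inner vertices of one cluster, then $N$ is their sum*. This also holds for a triangle.

A *chain* from $a_1$ to $b_k$ is a sum $\beta=\tau_1+\dots+\tau_k$ of disjoint edges $\tau_i=a_ib_i$ such that $\tau_i$ feeds $a_{i+1}$ and $\tau_{i+1}$ feeds $b_i$. For example, two vertices of a tree at odd distance are joined by a chain.

The $\tau_i$ form a subdiagram of type $\mathsf A_k$. Hence $\beta^+=a_1+b_k$ and $|a_1-\beta|=|a_1|$. Moreover, a nonzero $\chi\le\beta$ is positive at $a_i$, where $\tau_i$ is its first edge. It follows that $\beta$ is the only $\epsilon\le\beta$ that contains $\tau_k$ and is nonpositive at $a_2,\dots,a_k$.

### 4.4. Twisted attachments

Let $\rho$ be attached at an inner vertex $w$. The attachment is *straight* if all edges at $w$ are attached at the same end of $\rho$, and *twisted* otherwise.

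**Lemma 4.3.** *Let $\rho$ have a twisted attachment at a vertex $w$ of a cluster $\mathcal C$, and let $\mathcal C'$ be the cluster of $\rho$.*

(a) *The vertex $w$ is not a unit. If $\mathcal C$ is a tree, none of its inner vertices is a unit.*

(b) *Suppose that $\mathcal C'\ne\{\rho\}$. Then, up to interchanging the clusters, $\mathcal C$ is a path $1,\dots,r$ with $r\ge4$, and $\mathcal C'$ consists of two edges $\rho=ab$ and $\rho'=ab'$. The edges $\rho,\rho',\sigma_1,\sigma_2$ are attached at $2,1,a,b$, respectively.*

*Proof.* (a) Let $v$ be the vertex in question. Take a path as in (4.2) with $C_2=w$ and $C_{r-1}=v$, whose first two edges feed different ends of $\rho$. Adding $\rho$ to the sum of its edges gives an element $\preceq v$.

(b) Write $\rho=ab$ with $a$ inner. Let $\sigma=wu$ be the edge attached at $a$, and let $\rho'=ab'$ be another edge at $a$. By Lemma 4.2(d), $\rho'$ is attached at $u$. So the attachment of $\sigma$ at $a$ is twisted too, and the situation is symmetric in $\mathcal C$ and $\mathcal C'$.

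Suppose that $\mathcal C$ is a triangle $wuu'$. Then $uu'$ is attached at $b'$, so the attachment at $u$ is twisted. If $\mathcal C'$ were a triangle, the six edges would form a cycle in $\mathbf D$. So Lemma 4.2(d) gives $\mathcal C'=\{\rho,\rho'\}$. But then $\gamma_w+\gamma_u+\gamma_a=n_\sigma>0$, contrary to (a).

Thus both clusters are trees, and $u,b$ are leaves. If both were stars, we would have $\gamma_w+\gamma_a>0$. So we may assume that $\mathcal C$ is not a star. Then $\sigma$ is adjacent to $\rho$, to $\rho'$, and to an edge of $\mathcal C$. The absence of a second singularity forces the stated shape. ∎

### 4.5. Blocks

Consider the finest partition of $J$ in which the following lie in one class:

- the edges of a cluster;
- two adjacent loops;
- an edge and a cluster at which it has a twisted attachment;
- an edge and a loop attached at both of its ends.

A class consisting of one edge is a *free edge*. The other classes are *blocks*. The classes are connected to each other by links, since otherwise $\gamma$ would not be critical.

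**Lemma 4.4.** *If a free edge $\sigma$ feeds exactly one color $v$, then Proposition 2.3 holds.*

*Proof.* Write $\sigma=ab$ so that all roots with end $v$ are attached at $b$. Then no root feeds $a$, and $N_a=n_\sigma=:m$. For $\delta$ not involving $\sigma$, one has $\delta_v\le(v,\delta)=-\delta_b$. The color $b$ is not a unit, for otherwise $N=a+b$ and $m=1$, whence $\gamma_b\le0$.

Put $\gamma'=\gamma-m\sigma$ and $N'=N-ma+mv$, so that $\gamma'\preceq N'$. Let $0\ne\delta\le\gamma'$ with $\delta\preceq N'$, and put $j=\max(0,\delta_v-N_v)$. Then $\delta+j\sigma\preceq N$, so $j=m$ and $\delta^+=N'$. Thus $\gamma'$ is critical with positive part $N'$, and (a) follows by induction. The units $D',E'$ of $\gamma'$ are obtained from $D,E$ by replacing $a$ with $v$.

Write a member of a splitting of $\gamma$ as $\epsilon=j\sigma+\epsilon_1$, where $\epsilon_1\le\gamma'$. There are two cases.

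If $\gamma_b<0$, then $\sigma\notin J_0$. The condition at $a$ gives $j=1$ if $D=a$, and $j=0$ otherwise.

If $\gamma_b=0$, then $(v,\gamma')=m\le\gamma'_v$. So $N_v=0$ and only $\sigma$ feeds $v$. The conditions at $b$ and $v$ give $j=(v,\epsilon_1)$. Hence $\epsilon=r_\sigma\epsilon_1$, where $r_\sigma$ is the reflection in $\sigma$; likewise $\gamma=r_\sigma\gamma'$.

In both cases, deleting $\sigma$ is a bijection from the splittings of $\gamma$ to those of $\gamma'$, and
$$|D-\epsilon|^2-|D|^2=|D'-\epsilon_1|^2-|D'|^2 .$$
Any $\chi$ involving $\sigma$ is positive at $a\in Z$. This proves (b).

If $(F,\gamma)=0$, we are in the second case, and $v-\gamma'=wv$ for some $w\in W_{J\setminus\{\sigma\}}$. Then $a-\gamma=r_\sigma wr_\sigma a$, which proves (c). ∎

*From now on we assume that no free edge is as in Lemma 4.4.*

For every straight attachment at a vertex $w$, identify in $\mathbf D$ all the edges at $w$. They have a common neighbor, so the resulting graph $\mathbf D'$ is again a forest. By our assumption, no free edge has degree $1$ in $\mathbf D'$.

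A block is *plain* if it is a tree with no attachments at inner vertices and no leaf at even distance from a branch vertex. A block $K$ is *open* if one of the following holds, and *closed* otherwise:

(O1) there is a straight attachment at an inner vertex of $K$;

(O2) $K$ contains a loop and $K\ne J$;

(O3) $K$ is not plain, contains a node of degree $3$ of $\mathbf D'$, and $K\ne J$.

**Lemma 4.5.** *Let $K$ be an open block.*

(a) *The roots of $K$ linked to $J\setminus K$ lie in one component of the image of $K$ in $\mathbf D'$.*

(b) *One can assign to $K$ a singularity in the corresponding component of $\mathbf D$, except possibly when (O1) holds and the attached edge lies in a plain star. Different blocks receive different singularities.*

*Proof.* (a) Blocks containing loops are connected in $\mathbf D'$. So are blocks formed by trees with an inner attachment or a junction. In a triangle, all edges at vertices carrying attachments become connected within the block. There remains a tree with one branch vertex, several pendant edges at it, and one leg of even length. Its pendant edges and the odd-numbered edges of the leg, counted from the leaf, form a connected subdiagram. Its other edges have no links.

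(b) In case (O2), take the double bond at a loop of $K$.

In case (O1), let $\rho$ be the attached edge. If $\rho$ has degree $3$ in $\mathbf D$, take this node. Otherwise its only neighbors are two edges at $w$. It is not a free edge, by our assumption. So its cluster has other edges, none of them close to $\rho$, and this cluster is a plain star.

In the remaining case, take the node in (O3). It has no straight attachment, since its degree in $\mathbf D$ would then exceed $3$. For the same reason, no edge has two straight attachments. So the chosen singularities are distinct. ∎

**Lemma 4.6.** *There is a closed block.*

*Proof.* Suppose not. By Lemma 4.5(a), all roots taking part in links between classes lie in one component of $\mathbf D'$. Plain blocks are closed, so Lemma 4.5(b) leaves at most one block. The other classes are free edges, and there is at least one of them. Since $\mathbf D'$ is a forest, some free edge has degree $1$ in it, a contradiction. ∎

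Suppose now that $K$ is the only closed block. Grouping the other classes according to links among them divides $J\setminus K$ into *parts*.

**Lemma 4.7.** (a) *Let $\sigma,\sigma'\in K$ be edges lying in one component of the Dynkin diagram of $K$ and attached at colors $v,v'$ of one part. Then $\sigma=\sigma'$ and $v=v'$. A part with only one such attachment from $K$ contains a block.*

(b) *Let $\sigma$ be the last edge of a chain in $K$ from a unit to a leaf $u$. Suppose that $\sigma$ is attached at a color $v$ of a part, and that the roots with end $v$ are attached at $u$. Then no nonzero $\delta\le\gamma|_{J\setminus K}$ satisfies $\delta\preceq v$.*

(c) *Suppose that all roots of $K$ linked to $J\setminus K$ are as in (b), have $n_\sigma=1$, and lie in one component of the diagram of $K$. Then $J=K$.*

*Proof.* (a) By Lemma 4.5(a), two such attachments would close a cycle in $\mathbf D'$. A part made of free edges and attached only once contains a free edge of degree $1$.

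(b) Such a $\delta$ involves a root with end $v$, so $\delta_u<0$. Adding the chain gives an element bounded by a single unit.

(c) For a part $I$, the element $\delta=\gamma|_I$ would contradict (b), provided that no unit is an end of $I$. This proviso is ensured by the remark that follows. ∎

In §5 we go through all types of closed blocks. For each type we first show, without using Lemma 4.7, that all units are ends of the block. It follows that the closed block is unique and that Lemma 4.7 applies to it.

## 5. Proof of Proposition 2.3

### 5.1. A criterion

All cases not covered by Lemma 4.1 will be settled by the following lemma.

**Lemma 5.1.** *Let $N=D+E$ and let $K\subset J$ be a set of edges with $K\not\subset J_0$. Let $O\subset Z$ be a set of ends of $K$, and put $\ell(M)=\sum_{C\in O}M_C$. Assume the following.*

(1) *$\ell$ equals $1$ on $K\setminus J_0$ and $0$ on all other roots.*

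(2) *For every unit $C\in O$ and every $\tau\in K\setminus J_0$, there is a chain $\beta$ in $K$ starting at $C$ and having last edge $\tau$, such that only its last vertex lies outside $Z$ and $C-\beta$ is minuscule for $K\cap J_0$.*

(3) *Either $J=K$, or the following holds. Both units lie in $O$, so that $\gamma|_{K\setminus J_0}=\tau+\tau'$. The only attachments of $K$ at ends of $J\setminus K$ are those of $\tau$ at $v$ and of $\tau'$ at $v'$. No root of $J\setminus K$ feeds an end of $K$ lying in $Z$. The element $\gamma'=\gamma|_{J\setminus K}$ is critical with positive part $v+v'$.*

*Then Proposition 2.3 holds.*

*Proof.* Only (b) needs proof. We have $\ell(\gamma)=\ell(D)+\ell(E)$, so every splitting satisfies $\ell(\epsilon)=\ell(D)$ and $\ell(\epsilon')=\ell(E)$. If $D\notin O$, then $\epsilon=0$ by $(*)$.

If $D\in O$, then $\epsilon$ contains exactly one edge $\tau$ of $K\setminus J_0$, with multiplicity $1$. Let $\beta$ be as in (2). The element $D-\epsilon|_K$ is dominant for $K\cap J_0$ and is congruent to the minuscule element $D-\beta$. Hence $\epsilon|_K\le\beta$, and §4.3 gives $\epsilon|_K=\beta$.

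If $J\ne K$, then $D-\beta$ agrees with $v$ on the ends of $J\setminus K$, and similarly for $E$. So the remaining summands of $\epsilon$ and $\epsilon'$ form a splitting of $\gamma'$. The properties required in (b) now follow from §4.3 and the induction hypothesis.

Conversely, distribute the edges of $\gamma|_{K\setminus J_0}$ among the units in $O$, take the corresponding chains, and add a splitting of $\gamma'$ if $J\ne K$. Then $D-\epsilon$ and $E-\epsilon'$ are nonnegative on $Z$. The element
$$\gamma-\epsilon-\epsilon'=(D-\epsilon)+(E-\epsilon')-F$$
lies in $\mathbb ZJ_0$ and is $J_0$-dominant, so it lies in $\mathbb Z^+J_0$. ∎

In every application below, $K\cap J_0$ has components of type $\mathsf A$. On its ends, $C-\beta$ is either zero or one color lying on at most one edge of each component. Thus the minuscule condition in (2) will be immediate.

Let $K$ be a closed block. By Lemma 4.3, it belongs to one of the types in §§5.2–5.5.

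### 5.2. Loops and triangles

*Suppose that $K$ contains a loop.* Then $J=K$.

If $K$ has no edges, two distinct units bound the sum of the loops along a path in $\mathbf D$, and a double unit bounds its own loop. So $N=D+E$. Here $J$-dominance of $D-\delta$ means $\delta\preceq D$, so Lemma 4.1 applies.

Otherwise $\mathbf D$ is of type $\mathsf B$, formed by an edge $\sigma=ab$ and successive loops $\tau_1,\tau_2,\dots$, where $\tau_1$ feeds both $a$ and $b$. The element $\sigma+\tau_1+\dots+\tau_j$ is bounded by the end of $\tau_j$, so this end is not a unit. As $\gamma_a=\gamma_b$, we get $N=a+b$. Both colors give the spin weight, which is minuscule.

*Suppose that $K$ contains a triangle $uvw$.* Any edge attached to it is twisted and has two neighbors in $K$, so $J=K$. With no attachments we would have $\gamma_u+\gamma_v+\gamma_w\ge3$, which is impossible by §4.3. Three attachments would give a cycle in $\mathbf D$.

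With one attachment, at $u$, we have $\gamma_v+\gamma_w=2n_{vw}$. So there are exactly two units, and they lie in $\{v,w\}$. They are minuscule for $\mathbf D=\mathsf A_3\times\mathsf A_1$.

Suppose that $\rho,\rho'$ are attached at $u,v$, respectively. The sum of all five roots is $\preceq w$, so no vertex of the triangle is a unit. Then $\gamma_u+\gamma_w=2n_{uw}-n_\rho\le0$, so the end of $\rho$ fed by $uw$ is a unit. The same holds for the end of $\rho'$ fed by $vw$. These two leaves are joined by the chain $\rho+uv+\rho'$, and they are minuscule for $\mathbf D=\mathsf A_5$.

### 5.3. Plain paths

Let $K$ be a path $1,\dots,r$ with $r\ge3$ and no inner attachments. Then
$$\gamma_2+\dots+\gamma_{r-1}=n_2+n_{r-2}\ge2.$$
By §4.3, $N=C_i+C_j$ with $i,j$ inner. Moreover, $n_2=n_{r-2}=1$, and $\gamma$ vanishes at the other inner vertices.

*Case 1: $r$ is odd.* The sum of $\gamma$ over the even vertices is $n_1+n_{r-1}$. So $i,j$ are even and $n_1=n_{r-1}=1$. If there are no links, Lemma 4.1 applies.

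Otherwise Lemma 4.7 leaves two possibilities. Either $\sigma_1$ and $\sigma_{r-1}$ are linked to each other and $J=K$, or both are attached to every part. In the latter case there is just one part, since two would give a cycle in $\mathbf D'$. If the attachments are at $v,v'$, then $\gamma|_{J\setminus K}\preceq v+v'$. By Lemma 4.7(b), this element is critical with positive part $v+v'$.

In both situations $\gamma_1,\gamma_r<0$. Lemma 5.1 applies, with $O$ the set of even vertices.

*Case 2: $r$ is even.* Now $\sigma_1$ and $\sigma_{r-1}$ lie in one component of the diagram of $K$. By Lemmas 4.7(a) and 4.5(b), each part contributes its own singularity to the component of $\mathbf D$ containing them. Indeed, the exception in Lemma 4.5(b) cannot occur, because the only closed block is not a star. So there is at most one part, and at most one leaf carries an attachment.

We may assume that the leaf $1$ carries none. Then $\gamma_1=n_1-1\le0$, so $n_1=1$ and $\gamma_1=0$. The sum of $\gamma$ over the even inner vertices is $2-n_{r-1}$.

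If $n_{r-1}=1$, then $i,j$ have different parities. Lemma 4.7(c) gives $J=K$, and Lemma 4.1 applies.

If $n_{r-1}=2$, then $i,j$ are odd. Since $r$ is not a unit, $\sigma_{r-1}$ is attached at a color $v$ of the part. By Lemma 4.7(b), $\gamma'=\gamma|_{J\setminus K}$ is critical with positive part $2v$. Hence $\gamma_r\le1-\gamma'_v=-1$. Lemma 5.1 applies, with $O$ the set of odd vertices.

### 5.4. Trees with a branch vertex

Let $K$ be a tree with a branch vertex and no inner attachments. Let $\mathcal Q$ be the class of its bipartition containing the branch vertices. A *leg* is a path from a leaf to the nearest branch vertex.

No root is attached at a leaf in $\mathcal Q$. Indeed, if such a leaf exists, then all pendant edges are joined by close pairs, which excludes links inside $K$. A link to $J\setminus K$ at this leaf would give (O3), the node of degree $3$ being the second edge of the leg counted from the branch vertex. Consequently,
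$$\sum_{C\in\mathcal Q}\gamma_C=\sum_\tau n_\tau,\tag{5.1}$$
where $\tau$ runs over the pendant edges whose leaf is not in $\mathcal Q$.

*We claim that $\mathcal Q$ contains at most two units.* Suppose that it contains three. Then at most one of them is inner, and no vertex of $K$ outside $\mathcal Q$ is a unit. By Lemma 4.2, if $\mathcal Q$ contains two leaves, then their legs cover $\mathcal Q$. So in any case there is a leg $1,\dots,2k+1$ with one unit at $1$ and another at some vertex $2j+1$, where $0\le j\le k$.

We have $n_1-n_2=\gamma_1>0$, and
$$n_1+n_{2t}-n_{2t+1}=\gamma_2+\gamma_4+\dots+\gamma_{2t}\le0\qquad(1\le t<k).$$
So $n_1,n_3,\dots,n_{2k-1}\ge2$. Let $\tau,\tau'$ be two other edges at $2k+1$, and put
$$\delta=(\sigma_1+\sigma_3+\dots+\sigma_{2k-1}+\tau)+(\sigma_{2j+1}+\sigma_{2j+3}+\dots+\sigma_{2k-1}+\tau').$$
Then $\delta\le\gamma$ and $\delta\preceq C_1+C_{2j+1}$. This contradiction proves the claim.

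The sum (5.1) is therefore $1$ or $2$. So $K$ has a single branch vertex, of degree $3$, and $\gamma|_K$ is nonpositive at the leaves outside $\mathcal Q$. Hence $\gamma|_K\preceq N$, and all units are vertices of $K$. A unit outside $\mathcal Q$ is joined by a chain to a unit in $\mathcal Q$, so $\operatorname{ht}N=2$.

Moreover, $J=K$. If two leaves lie outside $\mathcal Q$, this is Lemma 4.7(c). If only one does, it belongs to the pendant edge at a junction, and a link there would give (O3).

Write $K$ as a path $1,\dots,r$ with $1\in\mathcal Q$, together with a pendant edge $\pi=cz$ at an odd vertex $c$. Put $m=n_\pi$. For even $r$, formula (5.1) gives $m=n_{r-1}=1$, both units lie in $\mathcal Q$, and $\mathcal Q\subset Z$.

*Case 1: $c=r-1$.* The sum of $\gamma$ over the inner vertices is $n_2+n_{r-2}\ge2$. So $r$ and $z$ are the only vertices outside $Z$. Lemma 5.1 applies with $O=\mathcal Q$.

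In the remaining cases $c$ is a junction, and $\pi$ is adjacent to $\sigma_{c-2}$ and $\sigma_{c+1}$. Since $\mathbf D$ is of finite type, up to reversing the path we have
$$(c,r)\in\{(3,5),(3,6),(3,7),(3,8),(5,8)\}.$$
The corresponding diagrams are $\mathsf A_5,\mathsf A_6,\mathsf D_7,\mathsf D_8,\mathsf E_8$.

The vertex $c$ is not a unit, because $\pi+\sigma_{c-2}+\dots+\sigma_{c+1}\preceq C_c$. For $r\ge7$, the vertex $8-c$ is not a unit either. To see this, put $\delta=\pi+\sigma_1+\dots+\sigma_6$.

- If $c=5$, then $\delta+\sigma_3\preceq C_3$. Here $n_3\ge2$, since $\gamma_2=n_1+n_2-n_3\le0$.
- If $c=3$, then $\delta+\sigma_4\preceq C_5$. If $2$ is not a unit, then $2n_2-n_4=\gamma_2+\gamma_3\le0$. If $2$ is a unit, then $r=7$ and $n_5+n_6-n_4=\gamma_6\le0$. In both cases $n_4\ge2$.

So units in $\mathcal Q$ occur only at the first and the last odd vertices.

*Case 2: $r$ is even.* The sum of $\gamma$ over the even vertices of the path is $n_1-2\le0$. Thus on the path $\gamma=C_i+C_j-C_s$, where $i,j\in\{1,r-1\}$. The last term is absent exactly when $n_1=2$, and then we put $s=0$. From
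$$\sum_{k=1}^r k\gamma_k=(r+1)n_{r-1}-cm$$
we get $i+j-s=r+1-c$. This is impossible for $s=0$. So $n_1=1$ and $\gamma_1\le0$, whence $i=j=r-1$ and $s=r-3+c$. Therefore $c=3$ and $s=r$. Again $r$ and $z$ are the only vertices outside $Z$, and Lemma 5.1 applies with $O=\mathcal Q$.

*Case 3: $r$ is odd.* Let $q$ be the number of units in $\mathcal Q$. By (5.1), $m\le q$. These units are leaves, so $n_1+n_{r-1}\ge2+q$. The sum of $\gamma$ over the even vertices of the path equals $n_1+n_{r-1}-2m$ and is at most $2-q$. Hence $m=q$, all these inequalities are equalities, and the whole path lies in $Z$.

We have $\gamma_z=m-n_2-n_3\le0$. If $\gamma_z<0$, Lemma 5.1 applies with $O=\mathcal Q$.

If $\gamma_z=0$, then $m=2$ and $n_2=n_3=1$. The equations $\gamma_2=\gamma_3=\gamma_4=0$ give $n_1=2$, $n_4=2$, and $n_5=0$. So $r=5$, the units are leaves, $\mathbf D=\mathsf A_5$, and Lemma 4.1 applies.

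### 5.5. Trees with a twisted attachment

Let $\rho=ab$ have a twisted attachment at a vertex $w$ of a tree $\mathcal C\subset K$. By Lemma 4.3(a), $\gamma$ is nonpositive at the inner vertices. In Cases 1–3, the edge $\rho$ is a cluster by itself. As $K$ is closed, no root outside $K$ feeds $a$ or $b$.

*Case 1: $\mathcal C$ is a star.* The inequality $\gamma_w\le0$ gives $n_\rho\ge\sum_{\sigma\in\mathcal C}n_\sigma$. So $a$ and $b$ are units, $N=a+b$, and $\mathcal C$ consists of two edges of multiplicity $1$. Lemmas 4.7(c) and 4.1 apply.

*Case 2: $\mathcal C$ is not a star and $w$ is adjacent to a leaf.* Then $\mathcal C$ is a path $1,\dots,t$ with $w=2$ and $t\ge3$, followed by pendant edges at $t$. Let $n_t$ be their total multiplicity. Say that $\sigma_1$ feeds $a$ and $\sigma_2$ feeds $b$. Nothing is attached at $1$, since $K$ is closed.

From $\gamma_2\le0$ we get $\gamma_a\ge n_2-n_3$ and $\gamma_b\ge n_1-n_3$. Since
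$$\gamma_3+\dots+\gamma_t=n_3-n_1+n_{t-1}\le0,$$
the color $b$ is a unit.

If $t$ is odd, then $\gamma_3+\gamma_5+\dots+\gamma_t=n_2-n_1+n_t\le0$, so $\gamma_1\ge n_t$. The chain $\sigma_1+\rho$ gives $N=C_1+b$.

If $t$ is even, then $\gamma_4+\gamma_6+\dots+\gamma_t=n_3-n_2+n_t\le0$, so $\gamma_a\ge n_t$ and $N=a+b$.

In both cases $n_t=1$. Thus $\mathcal C$ is a path, $K$ has type $\mathsf A$, and the units are leaves. Lemmas 4.7(c) and 4.1 apply.

*Case 3: both neighbors of $w$ are inner.* If all vertices were within distance $2$ of $w$, the sum of $\gamma$ over these two neighbors would be positive. So one of the edges at $w$ has three neighbors in $K$. Hence $J=K$. As there is no second singularity, $\mathcal C$ is a path $1,\dots,r$ with $w=r-2\ge4$.

For odd $r$, the even vertices are inner and $\gamma$ has positive sum over them. So $r$ is even. Say that $\sigma_{w-1}$ feeds $a$ and $\sigma_w$ feeds $b$. The sum of $\gamma$ over the odd vertices is $n_{r-1}$, so
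$$\gamma_1=n_1-n_2\ge n_{r-1}.$$
Using $\gamma_w\le0$ and $\gamma_2+\gamma_4+\dots+\gamma_{w-2}=n_1+n_{w-2}-n_{w-1}\le0$, we obtain
$$\gamma_b=n_\rho-n_w\ge n_{w-1}-n_{w-2}-n_{r-1}\ge n_1-n_{r-1}\ge n_2 .$$
The chain $\sigma_1+\sigma_3+\dots+\sigma_{w-1}+\rho$ shows that $N=C_1+b$. So all these inequalities are equalities. Thus $\gamma$ vanishes at the inner vertices, $n_2=n_{r-1}=1$, and $n_\rho=n_{w-1}=n_w+1\ge3$. In particular, $\gamma_a=0$ and $\gamma_r<0$.

Apply Lemma 5.1 with $O$ the set of odd vertices. For $\beta=\sigma_1+\sigma_3+\dots+\sigma_{r-1}$ one has $C_1-\beta=a-C_r$, as required.

*Case 4: $K$ is as in Lemma 4.3(b).* Here $\sigma_1$ has three neighbors in $K$, so $J=K$. Let $O$ consist of $a$ and the even vertices of the path. The sum of $\gamma$ over $O$ is $n_{\rho'}$ for even $r$, and $n_{\rho'}+n_{r-1}$ for odd $r$. Since no inner vertex is a unit, $r$ is even and $\gamma_r\ge n_{\rho'}$.

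The sum of $\gamma$ over the odd vertices is
$$n_{r-1}-n_{\rho'}=\gamma_r+n_{r-2}-n_{\rho'}\ge1,$$
so $1$ is a unit. The chain $\beta=\sigma_{r-1}+\sigma_{r-3}+\dots+\sigma_1$ gives $N=C_1+C_r$. Hence $n_{\rho'}=1$ and $\gamma$ vanishes at the inner vertices. From $\gamma_1=1$ and $\gamma_a=0$ we get $n_1=n_2+2$ and $n_\rho=n_2+1$. So $\gamma_b=0$ and $\gamma_{b'}<0$.

Apply Lemma 5.1 with the chain $\beta+\rho'$, for which $C_r-\beta-\rho'=b-b'$.

All types of closed blocks have now been treated, and Proposition 2.3 is proved. ∎

## References

[Avd] R. Avdeev, *Strongly solvable spherical subgroups and their combinatorial invariants*, Selecta Math. (N.S.) **21** (2015).

[BCG] P. Bravi, R. Chirivì, J. Gandini, *Regular functions on spherical nilpotent orbits in complex symmetric pairs: classical non-Hermitian cases*, arXiv:1602.07141.

[BG1] P. Bravi, J. Gandini, *Regular functions on spherical nilpotent orbits in complex symmetric pairs: classical Hermitian cases*, arXiv:1612.01300.

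[BG2] P. Bravi, J. Gandini, *Regular functions on spherical nilpotent orbits in complex symmetric pairs: exceptional cases*, arXiv:1710.11468.

[BGM] P. Bravi, J. Gandini, A. Maffei, *Projective normality of model varieties and related results*, Represent. Theory **20** (2016); arXiv:1304.6352.

[Br89] M. Brion, *Groupe de Picard et nombres caractéristiques des variétés sphériques*, Duke Math. J. **58** (1989).

[Br07] M. Brion, *The total coordinate ring of a wonderful variety*, J. Algebra **313** (2007).

[BK] M. Brion, S. Kumar, *Frobenius splitting methods in geometry and representation theory*, Birkhäuser, 2005.

[BLV] M. Brion, D. Luna, Th. Vust, *Espaces homogènes sphériques*, Invent. Math. **84** (1986).

[CM] R. Chirivì, A. Maffei, *Projective normality of complete symmetric varieties*, Duke Math. J. **122** (2004).

[Ka] S. S. Kannan, *Projective normality of the wonderful compactification of semisimple adjoint groups*, Math. Z. **239** (2002).

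[Kn94] F. Knop, *The asymptotic behavior of invariant collective motion*, Invent. Math. **116** (1994).

[Kn96] F. Knop, *Automorphisms, root systems, and compactifications of homogeneous varieties*, J. Amer. Math. Soc. **9** (1996).

[Ku88] S. Kumar, *Proof of the Parthasarathy–Ranga Rao–Varadarajan conjecture*, Invent. Math. **93** (1988).

[Ku89] S. Kumar, *A refinement of the PRV conjecture*, Invent. Math. **97** (1989).

[Lu] D. Luna, *Variétés sphériques de type A*, Publ. Math. IHÉS **94** (2001).

[Ma] O. Mathieu, *Construction d'un groupe de Kac–Moody et applications*, Compositio Math. **69** (1989).

[MR] V. B. Mehta, A. Ramanathan, *Schubert varieties in $G/B\times G/B$*, Compositio Math. **67** (1988).

[Pe] G. Pezzini, *Simple immersions of wonderful varieties*, Math. Z. **255** (2007).

[Tch] A. Tchoudjem, *Normalité projective des variétés magnifiques de rang 1*, arXiv:1103.4446.
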